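\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\one{\mathbf 1}
\newenvironment{pf}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Minimum supports for the eigenfunctions \\ of a Doob graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a Doob graph with diameter $D$ and eigenvalues
$\theta_0>\theta_1>\cdots>\theta_D$. For $0\le i\le D/2$ we show that the
smallest support of a $\theta_i$-eigenfunction has size $6^i4^{D-2i}$, and we
find all the eigenfunctions of this size. We obtain a similar result for sums of
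consecutive eigenspaces. As an application we solve the minimum support problem
for $\theta_2$ in every Doob graph.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma=\Gamma(m,n)$ is the Cartesian product of $m$ copies of the
Shrikhande graph and $n$ copies of the complete graph $K_4$ (the definitions are
in Section 2). This graph is distance-regular, with diameter $D=2m+n$ and
eigenvalues $\theta_i=3D-4i$ $(0\le i\le D)$. For $m=0$ it is the Hamming graph
$H(D,4)$, and for $m\ge1$ it is called a {\it Doob graph}. By a theorem of Egawa
\cite{egawa}, there are no other distance-regular graphs with the same
intersection numbers.

The {\it minimum support problem} asks for the least number of nonzero
coordinates in an eigenfunction with a given eigenvalue. For the Hamming graphs
it was solved by Valyuzhenich and Vorob'ev \cite{val1,val2,vv}. For the Doob
graphs, Bespalov \cite{besp} showed that the answer is $6\cdot4^{D-2}$ for
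$\theta_1$ and $2^D$ for $\theta_D$. The next eigenvalue $\theta_2$ is among the
open problems in the survey of Sotnikova and Valyuzhenich \cite{survey}. To our
knowledge no case with $1<i<D$ has been settled.

We now state our results. Let $V_{[i,j]}$ be the sum of the eigenspaces of
$\Gamma$ for $\theta_i,\ldots,\theta_j$. We show that each nonzero
$f\in V_{[i,j]}$ has at least $6^i4^{D-i-j}$ nonzero coordinates. We show that
equality holds if and only if $f$ is a tensor product of certain explicit
vectors; we call such $f$ {\it elementary}. Taking $i=j$, we solve the minimum
support problem for every $\theta_i$ with $i\le D/2$, and we classify the
extremal eigenfunctions. For $0\le i\le j$ and $i+j\le D$, we show that the bound
is attained unless $n=0$ and $j-i$ is odd. Hence the minimum support in
$V_{[i,j]}$ is not determined by the intersection numbers. Finally we complete
the solution for $\theta_2$: the minimum is $4$ for $D=2$, it is $12$ for $D=3$,
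and it is $36\cdot4^{D-4}$ for $D\ge4$. We do not determine the minimum for
$D/2<i<D$ when $D\ge4$; see Section 9.

For $m=0$ our bound and its case of equality are due to Valyuzhenich and Vorob'ev
\cite{vv}. From that paper we take the plan of inducting on the factors while
allowing an interval of eigenvalues, and also the inequality used to remove a
factor $K_4$. The new step is the removal of a Shrikhande factor. For this we
intersect the span of the fibers of $f$ with the ascending and the descending
filtration of the factor by eigenspaces. Our proofs are self-contained.

\section{Preliminaries concerning Doob graphs}

In this section we fix our notation. General background on distance-regular
graphs can be found in \cite{bcn}.

\medskip\noindent
For a finite graph $\Delta$, let $V(\Delta)$ be the space of complex functions on
its vertex set, with the bilinear form $\langle u,v\rangle=\sum_pu(p)v(p)$. We
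write $\one$ for the all 1's vector. For a vertex $p$, the {\it vertex vector}
$\hat p$ has value 1 at $p$ and value 0 elsewhere. The {\it support} of $v$ is
$\{p\,|\,v(p)\ne0\}$, and $|v|$ denotes its size. An {\it eigenfunction} of
$\Delta$ is a nonzero eigenvector of its adjacency matrix.

\medskip\noindent
Abbreviate $K=K_4$. This graph has diameter 1 and eigenvalues $3,-1$. The
{\it Shrikhande graph} $S$ has vertex set
\[
\{(t_1,t_2,t_3)\in\Z_4^3\;|\;t_1+t_2+t_3=0\},
\]
two vertices being adjacent whenever their difference is a permutation of
$(0,1,-1)$. Translations and permutations of the coordinates are automorphisms of
$S$. This graph has diameter 2 and eigenvalues $6,2,-2$, and any two distinct
vertices have exactly two common neighbors.

\medskip\noindent
For $m,n\ge0$ let $\Gamma(m,n)$ be the Cartesian product $S^m\times K^n$; the
graph $\Gamma(0,0)$ is a single vertex. Let $\Gamma$ be one of these graphs and
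let $D$ be its diameter. For $0\le h\le D$ let $W_h(\Gamma)$ be the eigenspace
for $3D-4h$, and for all other integers $h$ put $W_h(\Gamma)=0$. These spaces are
mutually orthogonal, their sum is $V(\Gamma)$, and $W_0(\Gamma)=\C\one$. If
$\Gamma=\Delta\times\Gamma'$ then $V(\Gamma)=V(\Delta)\otimes V(\Gamma')$ and
\begin{equation}\label{eq:prod}
W_h(\Gamma)=\sum_aW_a(\Delta)\otimes W_{h-a}(\Gamma').
\end{equation}
For all integers $i,j$ we define
\[
V_{[i,j]}(\Gamma)=\sum_{i\le h\le j}W_h(\Gamma),\qquad\qquad
B(D;i,j)=6^i4^{D-i-j}=(3/2)^i\,4^{D-j}.
\]

\medskip\noindent
We will use the following observation several times. Given four objects of which
no three are equal, we can arrange them in two pairs so that the objects in each
pair are distinct.

\section{The eigenspaces of the Shrikhande graph}

In this section we collect some facts about $S$. We abbreviate $W_h=W_h(S)$.

\medskip\noindent
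By a {\it line} we mean a set of vertices on which one coordinate $t_a$ has a
given value. The twelve lines form three {\it classes} of four parallel lines,
according to the value of $a$. Each line induces a 4-cycle. The
{\it alternating vector} of a line takes the values $1,-1,1,-1$ around this cycle
and is zero elsewhere; its sign will not matter. Its inner product with $v$ is
the {\it alternating sum} of $v$ on the line. If this sum is zero and three of
the four values of $v$ on the line are equal, then $v$ is constant on the line.

\medskip\noindent
Write the vertex $(s,x,-s-x)$ as $(s,x)$, and put $\omega=\sqrt{-1}$. The
character $\chi_{\alpha\beta}(s,x)=\omega^{\alpha s+\beta x}$ is an eigenfunction
with eigenvalue
\[
2\cos\frac{\pi\alpha}2+2\cos\frac{\pi\beta}2+2\cos\frac{\pi(\alpha-\beta)}2 .
\]
So $W_1$ is spanned by the six characters with
$(\alpha,\beta)=\pm(1,0),\pm(0,1),\pm(1,1)$, and $W_2$ is spanned by the nine
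characters for which one of $\alpha,\beta,\alpha-\beta$ equals 2. It follows that
$W_2$ is the span of the alternating vectors. For $v\in V(S)$ define
\[
v_\beta(s)=\sum_{x\in\Z_4}\omega^{-\beta x}v(s,x)\qquad(\beta,s\in\Z_4).
\]
Then $v_2(s)$ is the alternating sum of $v$ on the line $t_1=s$, and $v$ is
constant on this line if and only if $v_1(s)=v_2(s)=v_3(s)=0$. From the list of
characters we see that for $g\in W_0+W_1$ there are scalars
$\kappa,\lambda,\kappa',\lambda'$ such that
\begin{equation}\label{eq:low}
g_2(s)=0,\qquad g_1(s)=\kappa+\lambda\omega^s,\qquad
g_3(s)=\kappa'+\lambda'\omega^{-s}.
\end{equation}
Similarly, for $u\in W_2$ there are scalars
$\nu,\kappa,\lambda,\kappa',\lambda'$ such that
\begin{equation}\label{eq:high}
u_0(s)=(-1)^s\nu,\quad u_1(s)=(-1)^s(\kappa+\lambda\omega^s),\quad
u_3(s)=(-1)^s(\kappa'+\lambda'\omega^{-s}).
\end{equation}
In particular, if one of $g_1,g_3,u_1,u_3$ has two zeros then it is identically
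zero.

\begin{lemma}\label{lem:low}
For $g\in W_0+W_1$ we have (i)--(iii) below.
\begin{enumerate}
\item[(i)] The alternating sum of $g$ is zero on every line.
\item[(ii)] If $g$ is constant on each of two parallel lines, then $g$ is
constant on each line of their class.
\item[(iii)] If $g\notin W_0$, then there are three parallel lines on which $g$
is not constant. Each of them splits into two pairs $\{p,q\}$ with
$g(p)\ne g(q)$. In particular $|g|\ge6$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i), (ii) By symmetry we may work with the lines $t_1=s$. Now use
(\ref{eq:low}).

\noindent
(iii) A vector that is constant on all lines of two classes lies in $W_0$. So
some class has a line on which $g$ is not constant, and by (ii) it has at least
three. By (i), no three values of $g$ on such a line are equal.
\end{pf}

\begin{lemma}\label{lem:high}
For $0\ne u\in W_2$ we have (i)--(iii) below.
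\begin{enumerate}
\item[(i)] The alternating sum of $u$ is nonzero on some line.
\item[(ii)] Suppose $u$ is constant on each of two parallel lines. Then either
$u$ alternates between two distinct values around some line of their class, or
the alternating sum of $u$ is nonzero on all four lines of another class.
\item[(iii)] Suppose each class has at most one line on which the alternating sum
of $u$ is nonzero. Then each class has exactly one such line, and each class has
at most one line on which $u$ is constant. Moreover there is no line on which $u$
is identically zero.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) The alternating vectors span $W_2$, and the form is nondegenerate on $W_2$.

\noindent
(ii) We may assume the class consists of the lines $t_1=s$. By (\ref{eq:high}) we
have $u_1=u_3=0$. If $u_2(s)\ne0$ for some $s$, then $u$ alternates between two
distinct values around the line $t_1=s$. Otherwise $u$ is a nonzero multiple of
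$(-1)^s$, and its alternating sum is nonzero on each line $t_2=x$.

\noindent
(iii) By (i) and symmetry we may assume that the function
$x\mapsto\sum_s(-1)^su(s,x)$ is nonzero at exactly one point. Then all its
Fourier coefficients are nonzero, so $\chi_{2\beta}$ occurs in $u$ for every
$\beta$. Thus none of $u_0,u_1,u_2$ is identically zero. By (\ref{eq:high}),
$u_0$ has no zero and $u_1$ has at most one. This proves the assertions for the
class of lines $t_1=s$. That class now has a line with nonzero alternating sum,
so by symmetry the same argument applies to the other two classes.
\end{pf}

\begin{definition}\rm
Define $\tau\in W_1$ by $\tau(t_1,t_2,t_3)=\frac12\sum_{a=1}^3\sin(\pi t_a/2)$.
This vector is $1$ on the three permutations of $(1,1,2)$, it is $-1$ on the
three permutations of $(3,3,2)$, and it is zero elsewhere. By a
{\it triangle vector} we mean a translate of $\tau$.
\end{definition}

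\noindent The following lemma should be compared with \cite{besp}.

\begin{lemma}\label{lem:tri}
If $g\in W_1$ and $|g|=6$, then $g$ is a multiple of a triangle vector.
\end{lemma}
\begin{pf}
Since 4 does not divide $|g|$, there is no class such that $g$ is constant on all
its lines. By Lemma \ref{lem:low}(i),(ii), each class has three lines that meet
the support in at least two vertices each. So $g$ vanishes on the fourth line.
After a translation, $g$ vanishes on the lines $t_1=0$ and $t_2=0$. Write
$g=\gamma_1(t_1)+\gamma_2(t_2)+\gamma_3(t_3)$ with $\gamma_a(x+2)=-\gamma_a(x)$.
Then for all $x$,
\[
\gamma_1(0)+\gamma_2(x)+\gamma_3(-x)=0,\qquad
\gamma_1(x)+\gamma_2(0)+\gamma_3(-x)=0 .
\]
Summing over $x$ gives $\gamma_1(0)=\gamma_2(0)=0$. Hence
$\gamma_1(x)=\gamma_2(x)=-\gamma_3(-x)$, and the three functions $\gamma_a$ are
the same multiple of $\sin(\pi x/2)$.
\end{pf}

\section{The elementary vectors}

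In this section we construct the vectors that attain our bound.

\medskip\noindent
By a {\it cross vector} we mean a vector $\hat p\otimes\one-\one\otimes\hat q$ in
$V(K\times K)$. A cross vector lies in $W_1(K\times K)$ and its support has size
6. These vectors come from \cite{val1,vv}.

\begin{definition}\label{def:elem}\rm
Let $\Gamma=\Gamma(m,n)$. A vector in $V(\Gamma)$ is {\it elementary} whenever,
up to a nonzero scalar and a reordering of the factors, it is a tensor product of
vectors of the following kinds:
\begin{enumerate}
\item[(a)] the vector $\one$ on a factor $S$ or $K$;
\item[(b)] a vertex vector on a factor $S$ or $K$;
\item[(c)] a triangle vector on a factor $S$, or a cross vector on two factors
$K$.
\end{enumerate}
The factors in (b) are called {\it frozen}. The {\it parameters} of the vector
are $(i,j)$, where $i$ is the number of terms of kind (c) and $j-i$ is the sum of
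the diameters of the frozen factors. On $\Gamma(0,0)$ each nonzero vector is
elementary with parameters $(0,0)$.
\end{definition}

\begin{lemma}\label{lem:elem}
Let $\Gamma=\Gamma(m,n)$ have diameter $D$. Then we have (i)--(iii) below.
\begin{enumerate}
\item[(i)] An elementary vector with parameters $(i,j)$ lies in
$V_{[i,j]}(\Gamma)$, and its support has size $B(D;i,j)$.
\item[(ii)] The support of an elementary vector projects to a single vertex of a
factor if and only if that factor is frozen. It projects onto each factor $K$
that is not frozen.
\item[(iii)] Assume $0\le i\le j$ and $i+j\le D$. There is an elementary vector
with parameters $(i,j)$ if and only if $n\ge1$ or $j-i$ is even.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) The first assertion follows from (\ref{eq:prod}). The factors in (a) have
total diameter $D-i-j$, and a factor of diameter $d$ has $4^d$ vertices. This
gives the second assertion.

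\noindent
(ii) Inspect the vectors (a)--(c).

\noindent
(iii) If $n=0$ then $j-i$ must be even. Conversely, assume $n\ge1$ or $j-i$ is
even. Let $e\in\{0,1,2\}$ be the number of odd terms in the list $j-i$, $D-i-j$.
Then $e\equiv D\equiv n\pmod2$, and our assumption gives $e\le n$. Use one factor
$K$ for (b) if $j-i$ is odd, and one for (a) if $D-i-j$ is odd. Arrange the other
$n-e$ factors $K$ in pairs. These pairs and the factors $S$ all have diameter 2,
and we can distribute them among (a)--(c) as needed.
\end{pf}

\section{Two filtrations of the fiber space}

In this section we relate the spectrum of a vector on a product to the spectra of
its slices. The following notation is in force in Sections 5 and 6.

\begin{definition}\label{setup}\rm
Let $\Gamma=\Gamma(m,n)$ have diameter $D\ge1$. Write
$\Gamma=\Delta\times\Gamma'$, where $\Delta$ is $K$ or $S$, and let $d$ be the
diameter of $\Delta$. Abbreviate $W_h=W_h(\Delta)$. Fix integers $i,j$ and a
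nonzero $f\in V_{[i,j]}(\Gamma)$, and put $B=B(D;i,j)$. For a vertex $y$ of
$\Gamma'$ the {\it fiber} $f^y\in V(\Delta)$ is given by $f^y(p)=f(p,y)$. The
{\it fiber space} $\Lambda$ is the span of the fibers. For
$\varphi\in V(\Delta)$ define $f_\varphi\in V(\Gamma')$ by
\[
f_\varphi(y)=\langle\varphi,f^y\rangle .
\]
For a vertex $p$ of $\Delta$ we call $f_p=f_{\hat p}$ a {\it slice} of $f$. For a
set $P$ of vertices of $\Delta$ put $c(P)=\sum_{p\in P}|f_p|$.
\end{definition}

\noindent
Note that $f_\varphi=0$ if and only if $\varphi$ is orthogonal to $\Lambda$. If
$\varphi$ is supported in $P$ then $c(P)\ge|f_\varphi|$. The numbers $c(P)$ sum
to $|f|$ as $P$ runs over the parts of a partition of the vertex set of $\Delta$.

\begin{definition}\label{def:type}\rm
Let $0\le a,b\le d$. We say that $\varphi\in V(\Delta)$ has {\it type} $(a,b)$
whenever it is orthogonal to both
\[
\Lambda\cap(W_0+\cdots+W_{a-1}),\qquad\qquad\Lambda\cap(W_{b+1}+\cdots+W_d).
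\]
\end{definition}

\noindent
A vector may have several types, and $a>b$ is allowed. Every vector has type
$(0,d)$, and every vector orthogonal to $\one$ has type $(1,d)$.

\begin{lemma}\label{lem:type}
In the notation of Definition \ref{setup}, if $\varphi$ has type $(a,b)$ then
$f_\varphi\in V_{[i-b,\,j-a]}(\Gamma')$.
\end{lemma}
\begin{pf}
By (\ref{eq:prod}), for $\psi\in W_h$ we have
$f_\psi\in V_{[i-h,\,j-h]}(\Gamma')$. The orthogonal complement of
$\Lambda\cap(W_0+\cdots+W_{a-1})$ is $\Lambda^\perp+W_a+\cdots+W_d$. So
$f_\varphi=f_\psi$ for some $\psi\in W_a+\cdots+W_d$, and hence
$f_\varphi\in V_{[i-d,\,j-a]}(\Gamma')$. In the same way $f_\varphi=f_{\psi'}$
for some $\psi'\in W_0+\cdots+W_b$, and hence
$f_\varphi\in V_{[i-b,\,j]}(\Gamma')$. Now intersect these two spaces.
\end{pf}

\section{Removing a factor}

In this section we carry out the inductive step for our main theorem.

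\begin{definition}\rm
We call a graph $\Gamma(m,n)$ of diameter $D$ {\it good} whenever the following
holds for all integers $i,j$. Each nonzero $v\in V_{[i,j]}$ satisfies
$|v|\ge B(D;i,j)$, and in the case of equality $v$ is elementary with parameters
$(i,j)$.
\end{definition}

\noindent
We keep the notation of Definition \ref{setup}, and throughout this section
{\it we assume that $\Gamma'$ is good}. By Lemma \ref{lem:type}, if $\varphi$ has
type $(a,b)$ and $f_\varphi\ne0$ then
\begin{equation}\label{eq:key}
|f_\varphi|\ \ge\ B(D-d;\,i-b,\,j-a)\ =\ 4^{a-d}\,(2/3)^b\,B .
\end{equation}
In the case of equality, $f_\varphi$ is elementary with parameters $(i-b,j-a)$.

\begin{lemma}\label{lem:one}
Assume $f=v\otimes f'$, where $v$ is $\one$, a vertex vector, or a triangle
vector. Then $|f|\ge B$, and equality implies that $f$ is elementary with
parameters $(i,j)$.
\end{lemma}
\begin{pf}
Here $\Lambda=\C v$. In the three cases every $\varphi$ has type $(0,0)$,
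$(d,0)$, $(1,1)$ respectively, and $|v|=4^d,1,6$ respectively. Apply
(\ref{eq:key}) and its case of equality to a nonzero slice, and use
$|f|=|v|\,|f'|$.
\end{pf}

\noindent We first treat the factor $K$. The inequality in the next proof is the
one used in \cite{vv}.

\begin{lemma}\label{lem:K}
Assume $\Delta=K$. Then $|f|\ge B$, and equality implies that $f$ is elementary
with parameters $(i,j)$.
\end{lemma}
\begin{pf}
Each vector $\hat p-\hat q$ has type $(1,1)$. If no three slices are equal, then
we can form two pairs of distinct slices, and (\ref{eq:key}) gives
$|f|\ge2\cdot\frac23B>B$. So assume three slices are equal, and write
\[
f=\one\otimes g+\hat p\otimes h .
\]
By Lemma \ref{lem:one} we may assume $g\ne0$ and $h\ne0$. We have $g=f_q$ and
$h=f_p-f_q$ for $q\ne p$. These arise from vectors of type $(0,1)$ and $(1,1)$,
so by (\ref{eq:key}),
\[
|f|=3|g|+|g+h|\ \ge\ 2|g|+|h|\ \ge\ \tfrac13B+\tfrac23B=B .
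\]

Assume equality holds. Then $g$ and $h$ are elementary, with parameters $(i-1,j)$
and $(i-1,j-1)$. Moreover $g$ and $g+h$ have disjoint supports, so $h=-g$ on the
support of $g$. By Lemma \ref{lem:elem}(ii), each factor that is frozen for $h$
is frozen for $g$. Comparing parameters, we see that $g$ has exactly one further
frozen factor, and this factor is a copy $K'$ of $K$. Let $\hat r$ be the vertex
vector of $g$ on $K'$.

Suppose $h$ has a cross vector on $K'$ and another factor $K''$. The part of its
support lying over $r$ projects to at most three vertices of $K''$. Then $K''$ is
frozen for $g$ by Lemma \ref{lem:elem}(ii), a contradiction. Therefore
$h=\one\otimes h'$, where the first tensor factor refers to $K'$. Since
$|g|=|h|/4=|h'|$, we get $g=-\hat r\otimes h'$. Thus
$f=(\hat p\otimes\one-\one\otimes\hat r)\otimes h'$, which is elementary with
parameters $(i,j)$.
\end{pf}

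\noindent
We turn to the factor $S$. Put $\varepsilon=B/36$. For $\Delta=S$ the right side
of (\ref{eq:key}) equals $4^a(3/2)^{2-b}\varepsilon$. We will use these values:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
\mbox{type}&(0,2)&(0,1)&(1,2)&(1,1)&(1,0)&(2,2)&(2,1)\\ \hline
\mbox{bound}&\varepsilon&3\varepsilon/2&4\varepsilon&6\varepsilon&
9\varepsilon&16\varepsilon&24\varepsilon
\end{array}
\end{equation}
We abbreviate $\Lambda'=\Lambda\cap(W_0+W_1)$.

\begin{lemma}\label{lem:S1}
Assume $\Delta=S$ and $\Lambda\cap W_2=0$. Then $|f|\ge B$, and equality implies
that $f$ is elementary with parameters $(i,j)$.
\end{lemma}
\begin{pf}
Every vector has type $(0,1)$. We consider three cases.

\smallskip\noindent
{\it Case $\Lambda'=0$.} Every vector has type $(2,1)$. If two slices are nonzero
then $|f|\ge48\varepsilon$. Otherwise Lemma \ref{lem:one} applies.

\smallskip\noindent
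{\it Case $\Lambda'=W_0$.} All the slices are nonzero. If they are all equal then
Lemma \ref{lem:one} applies. Otherwise pick $p,q$ with $f_p\ne f_q$. The vector
$\hat p-\hat q$ has type $(2,1)$, so
$|f|\ge24\varepsilon+14\cdot\frac32\varepsilon=45\varepsilon$.

\smallskip\noindent
{\it Case $\Lambda'\not\subseteq W_0$.} Pick $g\in\Lambda'$ with $g\notin W_0$.
By Lemma \ref{lem:low}(iii), there are three parallel lines that split into six
pairs $\{p,q\}$ with $g(p)\ne g(q)$. For each pair, $\hat p-\hat q$ has type
$(1,1)$ and is not orthogonal to $\Lambda$. So $|f|\ge6\cdot6\varepsilon=B$.

Assume equality holds. Then the slices on the fourth line of the class are zero,
so $\one\notin\Lambda$. Hence every vector has type $(1,1)$, and each nonzero
slice has support of size at least $6\varepsilon$. So at most six slices are
nonzero. Therefore the support $P$ of $g$ has size 6, and every vector of
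$\Lambda$ is supported in $P$. No nonzero vector of $W_0+W_1$ has support of size
less than 6, so $\Lambda'=\C g$.

Suppose $\Lambda\ne\C g$. Then there are $p,q\in P$ such that
$g(q)\hat p-g(p)\hat q$ is not orthogonal to $\Lambda$. This vector has type
$(2,1)$, so $|f|\ge24\varepsilon+4\cdot6\varepsilon$, a contradiction. Hence
$\Lambda=\C g$. If $g\notin W_1$ then every vector has type $(1,0)$, and
$|f|\ge6\cdot9\varepsilon$, again a contradiction. So $g\in W_1$, and we finish
using Lemmas \ref{lem:tri} and \ref{lem:one}.
\end{pf}

\begin{lemma}\label{lem:S2}
Assume $\Delta=S$ and $\Lambda\cap W_2\ne0$. Then $|f|>B$.
\end{lemma}
\begin{pf}
Fix a nonzero $u\in\Lambda\cap W_2$. Call a line {\it active} if some vector of
$\Lambda$ has nonzero alternating sum on it, {\it flat} if every vector of
$\Lambda$ is constant on it, and {\it passive} in the remaining case. An
alternating vector lies in $W_2$, so it has type $(2,2)$. The four slices on a
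passive line have alternating sum zero and are not all equal. So no three of them
are equal, and they form two pairs of distinct slices. By (\ref{eq:table}),
\begin{equation}\label{eq:lines}
c(L)\ge16\varepsilon\quad(L\mbox{ active}),\qquad\qquad
c(L)\ge8\varepsilon\quad(L\mbox{ passive}).
\end{equation}
Let $k$ be the largest number of active lines in a class. By Lemma
\ref{lem:high}(i) we have $k\ge1$. We may assume that the class $\mathcal L$ of
lines $t_1=s$ has $k$ active lines.

\smallskip\noindent
{\it Case $k\ge3$.} Here $|f|\ge48\varepsilon$ by (\ref{eq:lines}).

\smallskip\noindent
{\it Case $k=2$.} If $\mathcal L$ contains a passive line then
$|f|\ge40\varepsilon$. So assume two lines of $\mathcal L$ are flat. By Lemma
\ref{lem:low}(ii), each vector of $\Lambda'$ is constant on each line of
$\mathcal L$. Hence $\hat p-\hat q$ has type $(2,2)$ whenever $p,q$ lie on a
common line of $\mathcal L$. Since $k\ne4$, Lemma \ref{lem:high}(ii) gives a line
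$L\in\mathcal L$ around which $u$ alternates between two distinct values. This
line is active, and it splits into two pairs $\{p,q\}$ with $f_p\ne f_q$. So
$c(L)\ge32\varepsilon$. Adding the other active line, we get
$|f|\ge48\varepsilon$.

\smallskip\noindent
{\it Case $k=1$.} Now Lemma \ref{lem:high}(iii) applies to $u$, so $\mathcal L$
contains at most one flat line. If it contains none then $|f|\ge40\varepsilon$.
So assume $\mathcal L=\{L_0,L_1,L_2,L_3\}$ with $L_0$ active, $L_1$ flat, and
$L_2,L_3$ passive. Let $L_h$ be the line $t_1=s_h$. By Lemma
\ref{lem:high}(iii), $u$ is a nonzero constant on $L_1$. So the four slices on
$L_1$ are nonzero, and $c(L_1)\ge4\varepsilon$. With (\ref{eq:lines}) this gives
\[
|f|\ge16\varepsilon+4\varepsilon+8\varepsilon+8\varepsilon=B .
\]
Suppose equality holds. We will show $c(L_2)>8\varepsilon$, which is a
contradiction.

Since $c(L_1)=4\varepsilon$, the vertex vectors on $L_1$ do not have type
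$(1,2)$. Hence $\one\in\Lambda$. At least $16\varepsilon$ fibers have nonzero
alternating sum on $L_0$, while $c(L_0)=16\varepsilon$. So each fiber has at most
one nonzero coordinate on $L_0$. The restriction of $\Lambda$ to $L_0$ is
therefore spanned by vertex vectors. It also contains the all 1's vector, so it
has dimension 4.

Next we check that $\Lambda=\Lambda'+\C u$. By Lemma \ref{lem:high}(iii), $u$ has
nonzero alternating sum on some line of $\mathcal L$, and this line must be
$L_0$. Given $v\in\Lambda$, we may subtract a multiple of $u$ and assume that $v$
has alternating sum zero on every line of $\mathcal L$. By Lemma
\ref{lem:low}(i), the component of $v$ in $W_2$ has the same alternating sums as
$v$. This component is zero by Lemma \ref{lem:high}(iii), so $v\in\Lambda'$.

It follows that the restriction of $\Lambda'$ to $L_0$ is the whole
3-dimensional space of vectors with alternating sum zero. So the map
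$g\mapsto(g_1(s_0),g_3(s_0))$ sends $\Lambda'$ onto $\C^2$. Each $g\in\Lambda'$
is constant on $L_1$, so by (\ref{eq:low}),
\[
g_1(s)=\lambda(\omega^s-\omega^{s_1}),\qquad\qquad
g_3(s)=\lambda'(\omega^{-s}-\omega^{-s_1}).
\]
Hence the map $g\mapsto(g_1(s_2),g_3(s_2))$ also sends $\Lambda'$ onto $\C^2$.
Since $\one\in\Lambda$, the restriction of $\Lambda$ to $L_2$ has dimension 3.

Pick a fiber $f^y$ that is nonzero on $L_2$. By the previous paragraph there is a
vector $\varphi$, supported in $L_2$, that is orthogonal to $\one$ and $f^y$ but
not to $\Lambda$. It has type $(1,2)$, so $|f_\varphi|\ge4\varepsilon$. As
$f_\varphi(y)=0$, more than $4\varepsilon$ fibers are nonzero on $L_2$. Each of
them has alternating sum zero on $L_2$, and so has at least two nonzero
coordinates there. Thus $c(L_2)>8\varepsilon$, as desired.
\end{pf}

\section{The minimum supports}

In this section we obtain our main results.

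\begin{theorem}\label{thm:main}
Let $\Gamma=\Gamma(m,n)$ have diameter $D$, and let $i,j$ be integers. Then every
nonzero $f\in V_{[i,j]}(\Gamma)$ satisfies
\[
|f|\ge6^i4^{D-i-j}.
\]
Equality holds if and only if $f$ is elementary with parameters $(i,j)$.
\end{theorem}
\begin{pf}
By Lemma \ref{lem:elem}(i) it is enough to show that $\Gamma$ is good. We use
induction on $m+n$. If $m+n=0$, then $V_{[i,j]}(\Gamma)\ne0$ forces
$i\le0\le j$. So $B(0;i,j)=(3/2)^i4^{-j}\le1$, with equality only for $i=j=0$.
If $m+n\ge1$, write $\Gamma=\Delta\times\Gamma'$ as in Definition \ref{setup}.
Then $\Gamma'$ is good by induction, and $\Gamma$ is good by Lemmas \ref{lem:K},
\ref{lem:S1} and \ref{lem:S2}.
\end{pf}

\begin{theorem}\label{thm:eig}
Let $\Gamma$ be a Doob graph with diameter $D$, and let $0\le i\le D/2$. Then the
minimum size of the support of a $\theta_i$-eigenfunction is $6^i4^{D-2i}$. Up to
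a scalar and a reordering of the factors, the eigenfunctions of this size are the
tensor products of $i$ triangle or cross vectors with the all 1's vector on the
remaining factors.
\end{theorem}
\begin{pf}
Set $j=i$ in Theorem \ref{thm:main} and Lemma \ref{lem:elem}(iii).
\end{pf}

\begin{corollary}\label{cor:int}
Let $\Gamma=\Gamma(m,n)$ have diameter $D$, and assume $0\le i\le j$ and
$i+j\le D$. If $n\ge1$ or $j-i$ is even, then the minimum of $|f|$ over the
nonzero $f\in V_{[i,j]}(\Gamma)$ equals $6^i4^{D-i-j}$. Otherwise this minimum is
strictly larger.
\end{corollary}
\begin{pf}
This follows from Theorem \ref{thm:main} and Lemma \ref{lem:elem}(iii).
\end{pf}

\begin{remark}\rm
The graphs $\Gamma(m,0)$ and $\Gamma(0,2m)$ have the same intersection numbers.
In the range of Corollary \ref{cor:int}, their minimum supports differ exactly
when $j-i$ is odd.
\end{remark}

\section{An application}

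In this section we solve the minimum support problem for the third largest
eigenvalue. Theorem \ref{thm:eig} covers all but two of the Doob graphs.

\begin{theorem}
Let $\Gamma$ be a Doob graph with diameter $D$. The minimum size of the support
of a $\theta_2$-eigenfunction is $4$ if $D=2$, it is $12$ if $D=3$, and it is
$36\cdot4^{D-4}$ if $D\ge4$.
\end{theorem}
\begin{pf}
For $D\ge4$ use Theorem \ref{thm:eig}. In the remaining cases let $A$ be the
adjacency matrix of $S$, and write $W_h=W_h(S)$.

Assume $D=2$, so $\Gamma=S$. This case is in \cite{besp}; here is a short
argument. Given $0\ne u\in W_2$, scale $u$ so that a coordinate of largest
modulus is $u(p)=1$. The values of $u$ on the neighbors of $p$ sum to $-2$. Since
$u$ is orthogonal to $\one$, its values at distance 2 from $p$ sum to $1$. So
$|u|\ge4$, and an alternating vector attains this bound.

Assume $D=3$, so $\Gamma=S\times K$. For distinct vertices $y,z$ of $K$, the
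$\theta_2$-eigenfunction $\tau\otimes(\hat y-\hat z)$ has support of size 12. Now
let $f$ be any $\theta_2$-eigenfunction, with fibers $f^1,\ldots,f^4\in V(S)$. By
(\ref{eq:prod}) we have $f^y=u+g^y$, where $u\in W_2$, $g^y\in W_1$ and
$\sum_yg^y=0$. If $u=0$ then at least two fibers are nonzero, and $|f|\ge12$ by
Lemma \ref{lem:low}(iii).

Suppose $u\ne0$ and $|f|<12$. Each fiber is nonzero and orthogonal to $\one$, so
its support has size at least 2. Some fiber has support of size exactly 2, and we
may assume $f^1=\hat p-\hat q$. By Lemma \ref{lem:low}(iii), a fiber different
from $f^1$ has support of size at least 4. So there is at most one such fiber,
and we may assume $f^1=f^2=f^3$. Then $g^4=-3g^1$. Since $4g^1=(A+2I)f^1$, we get
\[
f^4=f^1-4g^1=-(A+I)(\hat p-\hat q).
\]
The support of this vector is the symmetric difference of the closed
neighborhoods of $p$ and $q$. It has size 6 if $p,q$ are adjacent, and size 10
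otherwise. So $|f|\ge2+2+2+6$, a contradiction.
\end{pf}

\section{Directions for further research}

We close with two questions that our argument leaves open.

\begin{problem}\rm
Assume $D/2<i<D$. Take the tensor product of $D-i$ triangle or cross vectors, an
alternating vector on each remaining factor $S$, and a vector $\hat p-\hat q$ on
each remaining factor $K$. This is a $\theta_i$-eigenfunction with support of
size $2^i3^{D-i}$, which is the minimum for $H(D,4)$ by \cite{vv}. Is it the
minimum for every Doob graph?
\end{problem}

\begin{problem}\rm
Find the minimum in Corollary \ref{cor:int} when $n=0$ and $j-i$ is odd.
\end{problem}

\end{document}
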